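\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Rt}{\mathbb{R}^2}
\newcommand{\w}{\omega}
\newcommand{\wE}{\omega^{E,\nu}}
\newcommand{\wB}{\omega^{B,\nu}}
\newcommand{\vE}{v^{E,\nu}}
\newcommand{\tz}{\widetilde z}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\lbb}{L^4\cap L^{4/3}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title{A short proof of the inviscid limit for vortex-wave data on $\Rt$}
\author{Claude}
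\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Nguyen and Nguyen that Navier-Stokes flows issued from a point vortex and a regular vorticity converge to the vortex-wave system. The proof consists of one comparison argument and one relative entropy estimate. It uses no approximate solution, no weighted energy and no moment of order higher than two, and it gives the rate $\nu t$ on every finite time interval for a $C^2$ regular part. One point of the original statement has to be corrected: the Gaussian that approximates the vortex must be centered $O(\nu t)$ away from the inviscid position. We compute this shift and prove that the stated rate is false without it.
\end{abstract}

\section{Introduction}

This paper concerns the limit $\nu\to0$ of the planar Navier-Stokes equations in vorticity form,
\begin{equation}\label{NS}
\pt_t\w^\nu+u^\nu\cdot\nabla\w^\nu=\nu\Delta\w^\nu,\qquad u^\nu=K\star\w^\nu,\qquad K(x)=\frac1{2\pi}\frac{x^\perp}{|x|^2},
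\end{equation}
where $a^\perp=(a_2,-a_1)$. The initial vorticity is
\begin{equation}\label{data}
\w^\nu|_{t=0}=\delta_{z_0}+\w_0^E,
\end{equation}
and the support of the regular part $\w_0^E$ is a compact set that does not contain $z_0$.

For a finite sum of Dirac masses, the limit was identified by Gallay \cite{Ga}. He built an accurate approximation of each vortex core and estimated the remainder in a weighted $L^2$ space. Nguyen and Nguyen \cite{NN} adapted this method to the data \eqref{data} on a short time interval. Trinh Nguyen \cite{N1} recently reached every finite time for smooth $\w_0^E$, with a longer expansion and the strain-dependent weights of \cite{Ga,DG}. In \cite{N2}, he also reproved Gallay's theorem without expansions, by an entropy method. That work does not treat a regular part, but it is the closest to ours in method, and we compare the two arguments below.

\subsection{Vortex-wave system}

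The limiting dynamics is the system of Marchioro and Pulvirenti \cite{MP},
\begin{equation}\label{VW}
\pt_t\w^E+\big(v^E+K(\cdot-z(t))\big)\cdot\nabla\w^E=0,\qquad \dot z(t)=v^E(z(t),t),\qquad v^E=K\star\w^E,
\end{equation}
with data $(\w_0^E,z_0)$. We rely on the following known result.

\begin{theorem}[\cite{MP,LM}]\label{thm-VW}
Let $\w_0^E\in L^\infty(\Rt)$ have compact support not containing $z_0$. Then \eqref{VW} has a unique global solution with $\w^E$ bounded in $L^1\cap L^\infty$. The vorticity $\w^E$ is constant along particle trajectories. On each interval $[0,T]$, its support is bounded and stays at a positive distance from $z(t)$.
\end{theorem}

On $[0,T]$ one may therefore replace $K(\cdot-z)$ in \eqref{VW} by a smooth divergence-free field, as we do in \eqref{def-U}. Regularity then propagates as for the Euler equations \cite{MB}: the log-Lipschitz bound on $v^E$ makes $\w^E$ H\"older continuous, after which Schauder estimates and differentiation of the flow give one derivative at a time. Thus, if $\w_0^E\in C^2$, then $\w^E$, $v^E$, the flow and its inverse have two bounded continuous space derivatives on $[0,T]$. If $\w_0^E\in W^{4,4}$, then $\w^E$ is also bounded in $W^{4,4}$.

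\subsection{Main result}

As in \cite{GG,Ga,NN}, we split $\w^\nu=\wE+\wB$, where
\begin{equation}\label{split}
\cD\wE=\cD\wB=0,\qquad \cD:=\pt_t+u^\nu\cdot\nabla-\nu\Delta,
\end{equation}
with initial data $\w_0^E$ and $\delta_{z_0}$ respectively. The irregular part $\wB(t)$ is a probability density. We denote its center, and the Gaussian centered at a point $a$, by
\[
\tz(t)=\int_{\Rt}x\,\wB(x,t)\,dx,\qquad G_a(x,t)=\frac1{4\pi\nu t}e^{-\frac{|x-a|^2}{4\nu t}}.
\]

\begin{theorem}\label{main}
Let $\w_0^E\in C^2_c(\Rt)$ vanish near $z_0$, and let $T>0$ be arbitrary. There is a constant $C_T$ such that, for all $\nu>0$ and $0<t\le T$,
\begin{equation}\label{est-main}
\|\wE(t)-\w^E(t)\|_{L^1\cap L^\infty}+|\tz(t)-z(t)|+\|\wB(t)-G_{\tz(t)}\|_{L^1}\le C_T\,\nu t .
\end{equation}
Hence, as $\nu\to0$, $\wE(t)\to\w^E(t)$ in every $L^p$ and $\wB(t)\rightharpoonup\delta_{z(t)}$ as measures.
\end{theorem}

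The main theorem of \cite{NN} (Theorem 1.2 in the arXiv version) assumes $\w_0^E\in W^{4,4}\subset C^2$ and asserts that, for some $T>0$ and all $t\le T$,
\begin{equation}\label{claim}
\|\wE(t)-\w^E(t)\|_{\lbb}\le C_T\,\nu,\qquad \|\wB(t)-G_{z(t)}\|_{L^1}\le C_T\,\nu t .
\end{equation}
Theorem \ref{main} contains the first bound and the resulting convergence statements. It gives the second bound with $\tz(t)$ in place of $z(t)$. \emph{With the center $z(t)$, the second bound is false in general.} The argument of \cite{NN} also works around a corrected center. Its last step returns to $z(t)$ by comparing two Gaussians, and the factor $(4\pi\nu t)^{-1}$ is omitted there. The theorem of \cite{N1} is already stated with a modulated center, and claims only $O(\sqrt{\nu t})$ around $z(t)$. Our second result shows that a loss does occur, and proves \eqref{claim} in every case in which it is true.

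\begin{theorem}\label{shift}
Assume in addition that $\w_0^E\in W^{4,4}$, and let $z_1(t)$ be given by the linear system \eqref{lin}, which does not involve $\nu$. Then $|z_1(t)|\le C_Tt^3$ and, for all $\nu>0$ and $0<t\le T$,
\begin{align}
\|\wB(t)-G_{z(t)+\nu z_1(t)}\|_{L^1}&\le C_T\,\nu t,\label{est-z1}\\
\Big|\,\|\wB(t)-G_{z(t)}\|_{L^1}-\sqrt{\frac{\nu}{\pi t}}\;|z_1(t)|\,\Big|&\le C_T\,\nu t.\label{est-z}
\end{align}
In particular, \eqref{claim} holds if and only if $z_1\equiv0$ on $[0,T]$. There are data $\w_0^E\in C_c^\infty$ for which $z_1(t)\ne0$ for all small $t>0$. For these data \eqref{claim} fails for every $T>0$, however $\w^\nu$ is split into two parts.
\end{theorem}

We now describe the proof of Theorem \ref{main}. Let $\eps=\sqrt{\nu t}$, let $\xi=(x-\tz)/\eps$, and let $\cH$ be the entropy of $\wB$ relative to $G_{\tz}$. The goal is $\cH=O(\eps^4)$. The self-induced velocity of the vortex does not appear in $\cH'$, but the strain of the regular part does, and it is of order one. The vortex rotates at rate $\eps^{-2}$, so the strain term is, to leading order, the time derivative of a small linear functional. We subtract this functional from $\cH$.

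Relative entropy was applied to the Oseen vortex in \cite{GW,GGL}. Combining it with the center of vorticity and with a linear correction given by an adjoint equation is the method of \cite{N2}, and we claim no novelty for it. The adjoint equation is equivalent to the one for the deformation of the core in \cite{Ga}. Two further observations make the present proof short.

\begin{itemize}
\item \emph{The entropy alone controls the tails.} The solution of the adjoint equation grows at least like $|\xi|^4$. In \cite{N2} this leads to a bootstrap on the sixteenth moment, which is closed by a velocity bound in terms of the Fisher information and by the construction of a Gaussian supersolution. We cut the test function off at $|\xi|=\eps^{-1/2}$ instead. All errors then grow at most quadratically, and one convexity inequality (Lemma \ref{lem-young}) bounds them. The same inequality controls the velocity that the tail of the vortex induces on the regular part.

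\item \emph{The regular part needs no corrector.} In \cite{NN,N1} the regular velocity is approximated beyond order $\nu$, because its error is divided by $\eps$ in the core. In the frame of $\tz$, only the oscillation of this error across the core matters. A barrier carried by the limiting flow shows that $\wE$ is quadratically small near the vortex, and this makes the oscillation small enough.
\end{itemize}

In exchange, we do not obtain the weighted $L^2$ bounds on the core found in \cite{Ga,NN,N1,N2}. Theorem \ref{main} is proved in Sections \ref{sec-vortex}--\ref{sec-proof}. Section \ref{sec-shift} serves only to prove Theorem \ref{shift}. The Appendix lists the classical facts that we use about the Biot-Savart law and about \eqref{NS} at fixed viscosity.

\subsection{Notations}

The time $T$ is fixed. We write $A\lesssim B$ for $A\le CB$, and $A=O(B)$ for $|A|\le CB$, where $C$ depends only on $T$ and the initial data. Constants that may also depend on $\nu$ are called $C_\nu$. Integrals are over $\Rt$ unless indicated, $\jx=(1+|\xi|^2)^{1/2}$, and $B_r$ is the closed ball of radius $r$ centered at $z(t)$. Throughout,
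\[
\eps=\sqrt{\nu t},\qquad \sigma=\wE-\w^E,\qquad \zeta=\tz-z,\qquad \vE=K\star\wE .
\]
We fix a smooth radial function $0\le\vartheta\le1$, equal to $1$ for $|x|\le\frac12$ and to $0$ for $|x|\ge1$.

\section{The viscous vortex and its entropy}\label{sec-vortex}

In this section we define the two quantities $\cH$ and $X$ that measure the error.

\subsection{Relative entropy}

Since $K$ is odd, and $\wE$ is bounded in $L^1\cap L^\infty$ by Theorem \ref{thm-NS}, we have
\begin{equation}\label{center}
\dot{\tz}=\int u^\nu\wB\,dx=\int\vE\wB\,dx=O(1),\qquad \tz(0)=z_0 .
\end{equation}
Write $\wB(x,t)=\eps^{-2}w(\xi,t)$ with $\xi=(x-\tz(t))/\eps$. Then \eqref{split} becomes
\begin{equation}\label{eq-w}
\pt_tw+\big(\eps^{-2}K\star w+b\big)\cdot\nabla w=\frac1t\cL w,\qquad b(\xi)=\frac{\vE(\tz+\eps\xi)-\dot{\tz}}{\eps},
\end{equation}
where $\cL w=\nabla\cdot(\nabla w+\frac12\xi w)$. The field $b$ is divergence free. Set
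\[
G(\xi)=\frac1{4\pi}e^{-|\xi|^2/4},\qquad f=w-G,\qquad \cH(t)=\int w\log\frac wG\,d\xi .
\]
We have $\cL G=0$, $\int f\,d\xi=0$ and, by the choice of $\tz$, $\int\xi f\,d\xi=0$.

\begin{lemma}\label{lem-entropy}
The entropy $\cH$ is locally absolutely continuous on $(0,T]$, tends to $0$ as $t\to0$, and satisfies
\begin{equation}\label{eq-H}
\cH'+\frac{\cH}t\le\frac12\int f\;\xi\cdot\big(b-b(0)\big)\,d\xi .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{gauss} and \eqref{center}, $0<w\le C_\nu e^{-|\xi|^2/16}$ on $(0,T]$. Hence
\[
\cH=\int w\log w+\frac14\int|\xi|^2w+\log4\pi\le C_\nu .
\]
The drift in \eqref{eq-w} is divergence free, so it does not affect the first integral. Moreover $\int w\,\xi\cdot(K\star w)=0$, because $K$ is odd and $y\cdot K(y)=0$. Since $\cL w=\nabla\cdot(w\nabla\log\frac wG)$, we obtain
\[
\cH'+\frac1t\int w\Big|\nabla\log\frac wG\Big|^2=\frac12\int w\,\xi\cdot b .
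\]
To justify this computation, replace $\log w$ by $\log(w+\kappa)$, integrate in time, and let $\kappa\to0$. The logarithmic Sobolev inequality \cite{Gr} states that $\cH\le\int w|\nabla\log\frac wG|^2$. This gives \eqref{eq-H}, because $\int G\,\xi\cdot b=-2\int b\cdot\nabla G=0$ and $\int\xi f=0$. Finally $b=O(1/\eps)$, so $(t\cH)'\le C_\nu\sqrt t$, and therefore $\cH\le C_\nu\sqrt t$.
\end{proof}

The next lemma is a variant of the weighted Csisz\'ar-Kullback-Pinsker inequalities of Bolley and Villani \cite{BV}.

\begin{lemma}\label{lem-young}
For $\delta>0$, let $m_\delta(\xi)=\min\{\jx^2,\,\delta\jx^6\}$. With an absolute constant $C$,
\begin{equation}\label{young}
\int m_\delta|f|\,d\xi\le8\cH+C\delta^2 .
\end{equation}
In particular, if $\cH\le1$, then
\begin{equation}\label{pinsker}
\int\jx^2|f|\,d\xi\lesssim\sqrt{\cH}.
\end{equation}
\end{lemma}

\begin{proof}
Let $s>0$ and $y\ge0$. Young's inequality $\pm sy\le s\log s-s+e^{\pm y}$ and the bound $e^{\pm y}-1\mp y\le y^2e^y$ give
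\[
|s-1|\,y\le(s\log s-s+1)+y^2e^y .
\]
Take $s=w/G$ and $y=m_\delta/8$, multiply by $G$, and integrate. The first term on the right gives $\cH$, and the second gives at most $\delta^2\int\jx^{12}e^{\jx^2/8}G$. This proves \eqref{young}. For \eqref{pinsker}, choose $\delta=\sqrt\cH$ and note that $m_\delta\ge\delta\jx^2$ when $\delta\le1$.
\end{proof}

\subsection{The velocity error}

By Theorem \ref{thm-VW}, there is $d\in(0,1]$ such that $\w^E(t)=0$ on $B_{4d}$ for $t\le T$. We split the kernel and define
\begin{equation}\label{def-U}
K_s=\vartheta(\cdot/d)K,\qquad K_r=K-K_s,\qquad U=v^E+K_r(\cdot-z(t)).
\end{equation}
The singular part $K_s$ is integrable and supported in $\{|x|\le d\}$. The regular part $K_r$ is bounded together with all its derivatives. The field $U$ is divergence free, and $(\pt_t+U\cdot\nabla)\w^E=0$. Define $X$ by
\begin{equation}\label{def-X}
X'(t)=\nu+\|u^\nu(t)-U(t)\|_{L^\infty(B_{3d}^c)}+|\dot\zeta(t)|,\qquad X(0)=0 .
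\end{equation}
Clearly $|\zeta|\le X$. By \eqref{gauss}, $\wB\le C_\nu$ outside $B_{2d}$, so $X'\le C_\nu$. Together with Lemma \ref{lem-entropy}, this shows that for each $\nu$ the conditions
\begin{equation}\label{boot}
\eps\le\eps_0,\qquad X\le\eps,\qquad\cH\le1
\end{equation}
hold for small $t>0$. Here $\eps_0\le d^2$ is a small number, independent of $\nu$, to be fixed later. No implicit constant depends on it. Under \eqref{boot} we have $|\zeta|\le\eps\le\sqrt\eps\le d$.

\section{Inviscid limit for the regular part}\label{sec-reg}

We first show that $X$ controls the regular part, with a gain near the vortex. We then estimate $X'$.

\begin{proposition}\label{prop-wave}
For $0<t\le T$,
\[
\|\sigma\|_{L^1\cap L^\infty}+\|K\star\sigma\|_{L^\infty}\lesssim X,\qquad \|K_s\star\sigma\|_{L^\infty(B_{2d})}\lesssim X^2 .
\]
\end{proposition}

\begin{proof}
Let $\chi$ solve $(\pt_t+U\cdot\nabla)\chi=0$, starting from a nonnegative function in $C_c^\infty$ that equals $1$ on the support of $\w_0^E$. Then $\chi(t)=1$ on the support of $\w^E(t)$. If $\chi(0)$ is supported close enough to the support of $\w_0^E$, then $\chi(t)=0$ on $B_{3d}$ for all $t\le T$.

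Both $g=\w^E$ and $g=\chi$ are bounded in $C^2$ and satisfy $\cD g=(u^\nu-U)\cdot\nabla g-\nu\Delta g$. Since $\cD\sigma=-\cD\w^E$, there is a constant $C$ such that
\[
|\cD\sigma|\le CX'\chi,\qquad|\cD\chi|\le CX' .
\]
Also $\sigma(t)\to0$ in $L^1\cap L^\infty$ as $t\to0$. The $L^p$ estimate \eqref{Lp} and Lemma \ref{lem-BS} now give the first bound. Next,
\[
\cD\big(CX\chi+\tfrac12C^2X^2\big)=CX'\chi+CX\,(\cD\chi+CX')\ge|\cD\sigma| .
\]
The maximum principle yields $|\sigma|\le CX\chi+\frac12C^2X^2$. Hence $|\sigma|\lesssim X^2$ on $B_{3d}$, which gives the second bound.
\end{proof}

\begin{proposition}\label{prop-X}
Whenever \eqref{boot} holds,
\[
|\dot\zeta|\lesssim X+\eps^2,\qquad X'\lesssim\nu+X+\sqrt\cH .
\]
\end{proposition}

\begin{proof}
We have $\int\xi w=0$, and $\int|\xi|^2w\lesssim1$ by \eqref{pinsker}. Taylor's formula at $\tz$ therefore gives, for every $F$ bounded in $C^2$,
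\begin{equation}\label{taylor}
\Big|\int F\wB\,dx-F(z)\Big|\lesssim(X+\eps^2)\|F\|_{C^2}.
\end{equation}
By \eqref{center} and \eqref{def-U},
\begin{align}
\dot\zeta&=\int(K\star\sigma)\,\wB\,dx+\Big[\int v^E\wB\,dx-v^E(z)\Big],\label{id-zeta}\\
u^\nu-U&=K\star\sigma+\big[K_r\star\wB-K_r(\cdot-z)\big]+K_s\star\wB .\label{id-u}
\end{align}
The terms containing $\sigma$ are $O(X)$, and the two brackets are $O(X+\eps^2)$ by \eqref{taylor}. This proves the bound on $\dot\zeta$.

Outside $B_{3d}$, the term $K_s\star\wB$ involves only the values of $\wB$ outside $B_{2d}$. At such points $|\xi|\ge d/\eps\ge\eps^{-1/2}$, so $m_{\eps^2}=\jx^2\ge d^2/\eps^2$. By \eqref{young},
\begin{equation}\label{tail}
\int_{B_{2d}^c}\wB\,dx\le\int_{|\xi|\ge d/\eps}G\,d\xi+\frac{\eps^2}{d^2}\int m_{\eps^2}|f|\,d\xi\lesssim\eps^2(\cH+\eps^4).
\end{equation}
Since $\|\wB\|_{L^\infty}\lesssim\eps^{-2}$ by \eqref{gauss}, Lemma \ref{lem-BS} gives $|K_s\star\wB|\lesssim\sqrt\cH+\eps^2$ outside $B_{3d}$. The bound on $X'$ follows, because $\eps^2\le T\nu$.
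\end{proof}

\section{Inviscid limit for the irregular part}\label{sec-irreg}

The aim of this section is the following estimate.

\begin{proposition}\label{prop-H}
Let $\eps_0$ be small enough. There is a function $\cM\in C^1((0,T])$ such that, whenever \eqref{boot} holds,
\[
|\cM|\le\tfrac12\cH+C\eps^4,\qquad(\cH-\cM)'\lesssim\cH+X^2+\nu\eps^2 .
\]
\end{proposition}

\subsection{The strain of the regular part}

On $B_{2d}$, the field $v^E=K_r\star\w^E$ has bounded derivatives of all orders, and its stream function is harmonic. Let $P_n(\cdot,t)$ be the term of degree $n$ in the Taylor series of this stream function at $z(t)$. It is a homogeneous harmonic polynomial whose coefficients are $C^1$ on $[0,T]$ and do not depend on $\nu$. Put $P=P_2+\eps P_3$.

\begin{lemma}\label{lem-b}
Under \eqref{boot}, we have $|b|\lesssim\jx$ on $\Rt$, and
\begin{equation}\label{exp-b}
b-b(0)=\nabla^\perp P+O\big((X+\eps^2)\jx^3\big)\qquad\text{for }|\xi|\le\eps^{-1/2}.
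\end{equation}
\end{lemma}

\begin{proof}
Let $x=\tz+\eps\xi$. By Propositions \ref{prop-wave} and \ref{prop-X},
\[
\eps b=v^E(x)-v^E(z)+(K\star\sigma)(x)-\dot\zeta=O(\eps|\xi|+X+\eps^2)=O(\eps\jx).
\]
If $|\xi|\le\eps^{-1/2}$, then $x$ and $\tz$ lie in $B_{2d}$, where $K_s\star\sigma=O(X^2)$. Moreover $\nabla K_r\star\sigma=O(X)$ and $|\zeta|\le X$. Hence
\[
\eps\big(b-b(0)\big)=v^E(z+\eps\xi)-v^E(z)+O(X\eps|\xi|+X^2).
\]
By Taylor's formula, $v^E(z+\eps\xi)-v^E(z)=\eps\nabla^\perp P+O(\eps^3|\xi|^3)$. Since $X^2\le\eps X$, we obtain \eqref{exp-b}.
\end{proof}

\subsection{Construction of a test function}

Recall that $K\star G=\Omega\,\xi^\perp$, where $\Omega=(1-e^{-|\xi|^2/4})/(2\pi|\xi|^2)$. In particular $(K\star G)\cdot\nabla G=0$. For a smooth function $\phi$ whose gradient grows at most polynomially, it follows that
\begin{equation}\label{quad}
\int w\,(K\star w)\cdot\nabla\phi=\int f\,\cA\phi+\int f\,(K\star f)\cdot\nabla\phi,
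\end{equation}
where
\begin{equation}\label{def-A}
\cA\phi(\xi)=\Omega\,\xi^\perp\cdot\nabla\phi(\xi)-\int K(\xi-\eta)\cdot\nabla\phi(\eta)\,G(\eta)\,d\eta .
\end{equation}
Up to sign, $\cA$ is the adjoint of the Euler operator linearized at $G$. The equation in the next lemma is known to be solvable \cite{Ga,N2}. We give a direct proof.

\begin{lemma}\label{lem-adj}
For $n=2,3$ there is a radial function $a_n$ with the following property. For every homogeneous harmonic polynomial $Q$ of degree $n$, the function $\phi=a_nQ$ is smooth, and
\[
\cA\phi=\tfrac12\,\xi\cdot\nabla^\perp Q,\qquad|\nabla^j\phi|\le C_Q\jx^{n+2-j}\quad(j=0,1,2).
\]
\end{lemma}

\begin{proof}
Let $\Delta^{-1}$ denote convolution with $\frac1{2\pi}\log|\cdot|$. Integrate by parts in \eqref{def-A}, and use $\nabla G(\eta)=-\frac12\eta G(\eta)$ and $K(\xi-\eta)\cdot\eta=K(\xi-\eta)\cdot\xi$. This gives
\[
\cA\phi=-\tfrac12\,\xi\cdot\nabla^\perp\big(2\Omega\phi+\Delta^{-1}(G\phi)\big).
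\]
It therefore suffices to take $\phi=-(Q+\psi)/(2\Omega)$, where
\[
\psi=-\Delta^{-1}\big(h\,(Q+\psi)\big),\qquad h=\frac G{2\Omega}=\frac{r^2/4}{e^{r^2/4}-1},\qquad r=|\xi| .
\]
Write $Q=r^nY(\theta)$ in polar coordinates, and look for $\psi=q(r)Y(\theta)$. The equation becomes
\[
q(r)=\frac1{2n}\int_0^\infty\min\Big\{\frac rs,\frac sr\Big\}^n\,h(s)\,\big(s^n+q(s)\big)\,s\,ds .
\]
Since $\int_0^\infty h(s)s\,ds=\pi^2/3<4\le2n$, the right side is a contraction of $L^\infty(0,\infty)$. Its fixed point $q$ does not depend on $Q$. The function $\psi$ is bounded and solves $-\Delta\psi=h(Q+\psi)$, with $h$ in the Schwartz class. By interior elliptic estimates, $\psi$ is smooth with bounded derivatives. The bounds on $\phi$ follow from $1/(2\Omega)=\pi r^2+4\pi h$.
\end{proof}

We now define
\[
\phi_0=a_2P_2+\eps a_3P_3,\qquad\phi=\vartheta(\sqrt\eps\,\xi)\,\phi_0,\qquad\cM=\eps^2\int f\phi\,d\xi .
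\]
The function $\phi$ is supported in $\{|\xi|\le\eps^{-1/2}\}$. For $\eps\le1$, Lemma \ref{lem-adj} and the identity $t\pt_t\eps=\eps/2$ give
\begin{equation}\label{bd-phi}
|\nabla^j\phi|\lesssim\jx^{4-j}\quad(j=0,1,2),\qquad|t\pt_t\phi|\lesssim\jx^4 .
\end{equation}
Moreover $\phi=\phi_0$ for $|\xi|\le\frac12\eps^{-1/2}$, so $G\nabla(\phi-\phi_0)=O(\eps^2)$ in $L^1\cap L^\infty$. By \eqref{def-A} and Lemma \ref{lem-BS},
\begin{equation}\label{bd-A}
|\cA\phi|\lesssim\jx^2\ \text{ on }\Rt,\qquad\cA\phi=\tfrac12\,\xi\cdot\nabla^\perp P+O(\eps^2)\ \text{ for }|\xi|\le\tfrac12\eps^{-1/2}.
\end{equation}

\subsection{Estimates for the corrected entropy}

\begin{proof}[Proof of Proposition \ref{prop-H}]
We compute $\cM'$ from \eqref{eq-w} and \eqref{quad}, and subtract the result from \eqref{eq-H}. This yields
\[
(\cH-\cM)'+\frac\cH t\le\cE_1-\cE_2-\cE_3-\cE_4,
\]
where
\begin{align*}
\cE_1&=\int fg_1,&g_1&=\tfrac12\,\xi\cdot(b-b(0))-\cA\phi-\eps^2b\cdot\nabla\phi,\\
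\cE_2&=\frac1t\int fg_2,&g_2&=\eps^2\big(\phi+t\pt_t\phi+\Delta\phi-\tfrac12\,\xi\cdot\nabla\phi\big),\\
\cE_3&=\int f\,(K\star f)\cdot\nabla\phi,&\cE_4&=\eps^2\int G\,b\cdot\nabla\phi .
\end{align*}

\emph{The term $\cE_1$.} By Lemma \ref{lem-b}, \eqref{bd-phi} and \eqref{bd-A}, we have $|g_1|\lesssim\jx^2$ everywhere. For $|\xi|\le\frac12\eps^{-1/2}$, the terms $\frac12\xi\cdot\nabla^\perp P$ cancel, and $|g_1|\lesssim(X+\eps^2)\jx^4$. For larger $|\xi|$, we have $\jx^2\lesssim\eps^2\jx^6$. Thus $|g_1|\lesssim m_{X+\eps^2}$, and \eqref{young} gives
\[
|\cE_1|\lesssim\cH+X^2+\eps^4 .
\]

\emph{The terms $\cE_2$ and $\cM$.} By \eqref{bd-phi}, $|g_2|+\eps^2|\phi|\lesssim\eps^2\jx^4$. On the support of $\phi$ we have $\eps^2\jx^4\le2\eps\jx^2$. For $\eps_0$ small, it follows that $|g_2|+\eps^2|\phi|\le\frac1{16}m_{C\eps^2}$. Then \eqref{young} gives
\[
t|\cE_2|+|\cM|\le\tfrac12\cH+C\eps^4 .
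\]

\emph{The term $\cE_3$.} We symmetrize, as in the weak vorticity formulation \cite{Sc}:
\[
\cE_3=\frac12\iint K(\xi-\eta)\cdot\big(\nabla\phi(\xi)-\nabla\phi(\eta)\big)f(\xi)f(\eta)\,d\xi\,d\eta .
\]
By \eqref{bd-phi} with $j=2$, the kernel is $O(\jx^2\langle\eta\rangle^2)$. Hence $|\cE_3|\lesssim\cH$ by \eqref{pinsker}.

\emph{The term $\cE_4$.} An integration by parts gives $\cE_4=\frac12\eps^2\int G\phi\;\xi\cdot b$. On each circle $|\xi|=r$, the function $\phi$ is a linear combination of $P_2$ and $P_3$. These are orthogonal on the circle to $\xi\cdot b(0)$, and to their own angular derivatives $\xi\cdot\nabla^\perp P_2$ and $\xi\cdot\nabla^\perp P_3$. So only the remainder in \eqref{exp-b} contributes, and
\[
|\cE_4|\lesssim\eps^2(X+\eps^2)\lesssim X^2+\eps^4 .
\]

We add the four bounds. The term $\cH/(2t)$ coming from $\cE_2$ is absorbed by the left side, and $\eps^4\lesssim\eps^4/t=\nu\eps^2$. This proves the proposition.
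\end{proof}

\section{Proof of inviscid limit}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(0,T_\nu]\subset(0,T]$ be the largest interval on which \eqref{boot} holds. By Proposition \ref{prop-H}, we can fix $C_1$ so that, on this interval,
\[
\cG:=\cH-\cM+X^2+C_1\eps^4\ \ge\ \tfrac12\cH+X^2+\eps^4 .
\]
By Lemma \ref{lem-entropy}, $\cG(t)\to0$ as $t\to0$. Propositions \ref{prop-X} and \ref{prop-H} give
\[
\cG'\lesssim\cH+X^2+\nu(X+\eps^2)\lesssim\cG+\nu\sqrt\cG .
\]
Gronwall's lemma, applied to $\sqrt\cG$, yields $\sqrt\cG\lesssim\nu t$. Hence
\begin{equation}\label{final}
X+\sqrt\cH\le C_2\,\eps^2\qquad\text{on }(0,T_\nu],
\end{equation}
with $C_2$ independent of $\nu$ and $\eps_0$. We decrease $\eps_0$ so that $C_2\eps_0\le\frac12$. The last two inequalities in \eqref{boot} are then strict at $T_\nu$, so $T_\nu=\min\{T,\eps_0^2/\nu\}$ by continuity.

For $t\le T_\nu$, the estimate \eqref{est-main} follows from \eqref{final}, Proposition \ref{prop-wave}, the bound $|\zeta|\le X$, and \eqref{pinsker}, since $\|\wB-G_{\tz}\|_{L^1}=\|f\|_{L^1}$. For $T_\nu<t\le T$ we have $\nu t\ge\eps_0^2$, and \eqref{est-main} holds because its left side is $O(1)$.
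\end{proof}

\section{Viscous correction to the vortex-wave system}\label{sec-shift}

In this section $\w_0^E\in W^{4,4}$, and we prove Theorem \ref{shift}. We linearize \eqref{VW} and add the viscous source:
\begin{equation}\label{lin}
\begin{aligned}
(\pt_t+U\cdot\nabla)\w_1&=\Delta\w^E-u_1\cdot\nabla\w^E,&\qquad u_1&=K\star\w_1-(z_1\cdot\nabla)K_r(\cdot-z),\\
\dot z_1&=(z_1\cdot\nabla)v^E(z)+(K\star\w_1)(z),&\qquad(\w_1,z_1)|_{t=0}&=0 .
\end{aligned}
\end{equation}
Related correctors, which depend on $\nu$, appear in \cite{NN,N1}. After integration along the flow of $U$, \eqref{lin} is a linear Volterra equation in $W^{2,4}\times\Rt$, with $\w_1(t)$ supported in the support of $\w^E(t)$. Lemma \ref{lem-BS} and Picard iteration give a unique solution, and
\begin{equation}\label{bd-lin}
\|\w_1(t)\|_{W^{2,4}}+|z_1(t)|\lesssim t .
\end{equation}
The solution does not depend on $d$, because $K_r(\cdot-z)=K(\cdot-z)$ near the support of $\w^E$.

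\begin{proposition}\label{prop-z1}
For $0<t\le T_\nu$, we have $|\zeta-\nu z_1|\lesssim\eps^4$.
\end{proposition}

\begin{proof}
Let $F$ be bounded in $C^2$ and harmonic in $B_{2d}$. By the mean value property, $\int F(\tz+\eps\xi)G\,d\xi=F(\tz)+O(\eps^4)$. Since $\int f=0$ and $\int\xi f=0$, the bounds \eqref{pinsker} and \eqref{final} give $\int F(\tz+\eps\xi)f\,d\xi=O(\eps^4)$. As $\zeta=O(\eps^2)$, we find
\[
\int F\wB\,dx=F(z)+(\zeta\cdot\nabla)F(z)+O(\eps^4).
\]
This applies to the bracket in \eqref{id-zeta} and, outside $B_{3d}$, to the bracket in \eqref{id-u}.

We turn to the other terms in these identities. By \eqref{tail}, $\wB$ has mass $O(\eps^6)$ outside $B_{2d}$. As $\wB\lesssim\eps^{-2}$, its $L^{4/3}$ norm there is $O(\eps^4)$. Hence $K_s\star\wB=O(\eps^4)$ in $L^4(B_{3d}^c)$, by Lemma \ref{lem-BS}. Next, $K_s\star\sigma$ is bounded, and it is $O(\eps^4)$ on $B_{2d}$. Also $K_r\star\sigma=O(\eps^2)$ in $C^2$. With \eqref{taylor}, these facts give $\int(K\star\sigma)\wB\,dx=(K\star\sigma)(z)+O(\eps^4)$.

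Let $Z=\|\sigma-\nu\w_1\|_{\lbb}+|\zeta-\nu z_1|$. The preceding estimates show that
\[
|\dot\zeta-\nu\dot z_1|+\|u^\nu-U-\nu u_1\|_{L^4(\operatorname{supp}\w^E)}\lesssim Z+\eps^4 .
\]
On the other hand,
\[
\cD(\sigma-\nu\w_1)=-(u^\nu-U-\nu u_1)\cdot\nabla\w^E-\nu(u^\nu-U)\cdot\nabla\w_1+\nu^2\Delta\w_1 .
\]
The right side vanishes outside the support of $\w^E$, and on that support $|u^\nu-U|\le X'\lesssim\nu$. By \eqref{bd-lin}, its norm in $\lbb$ is $O(Z+\nu^2t)$. Then \eqref{Lp} gives $Z(t)\lesssim\int_0^t(Z(s)+\nu^2s)\,ds$, and so $Z\lesssim\nu^2t^2$.
\end{proof}

\begin{lemma}\label{lem-z1}
We have $|z_1(t)|\lesssim t^3$. If $z_0=0$ and $v_0=K\star\w_0^E$, then $z_1(t)=\frac16\alpha t^3+o(t^3)$ as $t\to0$, where
\begin{equation}\label{alpha}
\alpha=\frac2{\pi^2}\int\frac{x}{|x|^6}\,\w_0^E\,dx-\int\Delta\w_0^E\;\big((v_0-v_0(0))\cdot\nabla\big)K\,dx .
\end{equation}
\end{lemma}

\begin{proof}
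The function $(\pt_t+U\cdot\nabla)\Delta\w^E=[U\cdot\nabla,\Delta]\w^E$ is bounded, and $u_1=O(t)$. Hence $(\pt_t+U\cdot\nabla)(\w_1-t\Delta\w^E)=O(t)$. It follows that, uniformly in $x$,
\[
\w_1=t\Delta\w^E+O(t^2),\qquad K\star\w_1=t\nabla^\perp\w^E+O(t^2).
\]
Put $J=(K\star\w_1)(z)=-\int K_r(x-z)\,\w_1\,dx$. Since $\w^E$ vanishes near $z$, we get $J=O(t^2)$, and then $z_1=O(t^3)$. Consequently $u_1=t\nabla^\perp\w^E+O(t^2)$ and $u_1\cdot\nabla\w^E=O(t^2)$.

We now differentiate $J$ with the help of \eqref{lin}. The source $\Delta\w^E$ does not contribute, because $K$ is harmonic away from the origin. Thus
\[
J'=-\int\w_1\,\big((U-\dot z)\cdot\nabla\big)K_r(x-z)\,dx+O(t^2)
=-t\int\Delta\w_0^E\,\big((K+v_0-v_0(0))\cdot\nabla\big)K\,dx+o(t).
\]
Finally $(K\cdot\nabla)K=-x/(4\pi^2|x|^4)$ and $\Delta(x/|x|^4)=8x/|x|^6$. Therefore $J'=\alpha t+o(t)$, and $\dot z_1=J+O(t^3)=\frac12\alpha t^2+o(t^2)$.
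\end{proof}

\begin{proof}[Proof of Theorem \ref{shift}]
If $\eps\ge\eps_0$, the left sides of \eqref{est-z1} and \eqref{est-z} are $O(1+\eps)=O(\eps^2)$. So we may assume $t\le T_\nu$. For $y\in\Rt$, a one-dimensional integration gives
\[
\|G_{a+\eps y}-G_a\|_{L^1}=2\operatorname{erf}(|y|/4)=|y|/\sqrt\pi+O(|y|^3).
\]
By Proposition \ref{prop-z1}, $\zeta/\eps=\sqrt{\nu/t}\,z_1+O(\eps^3)=O(\eps)$. Both \eqref{est-z1} and \eqref{est-z} now follow from \eqref{est-main}. If $z_1\equiv0$, they give \eqref{claim}. If $z_1(t)\neq0$ for some $t$, then \eqref{est-z} contradicts \eqref{claim} as $\nu\to0$.

For the example, take $z_0=0$ and $\w_0^E=\lambda g$, where $g\ge0$ is a nonzero function in $C_c^\infty(\{x_1>0\})$. The first term in \eqref{alpha} is linear in $\lambda$ and has a positive first component when $\lambda>0$. The second term is quadratic in $\lambda$. So $\alpha\ne0$ for small $\lambda>0$, and then $z_1(t)\ne0$ for all small $t>0$.

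Fix such a $t$, and suppose that some splitting of $\w^\nu(t)$ satisfies both bounds in \eqref{claim}. Then $\w^\nu-\w^E-G_z=O(\nu)$ in $L^1(B_{2d})$. Since $\sigma=O(\nu)$ in $L^1$, also $\wB-G_z=O(\nu)$ in $L^1(B_{2d})$. Outside $B_{2d}$, both $\wB$ and $G_z$ have mass $O(\nu)$. This contradicts \eqref{est-z} as $\nu\to0$.
\end{proof}

\appendix
\section{Appendix}

We record here the classical facts used above.

\begin{lemma}[Biot-Savart estimates]\label{lem-BS}
For $g\ge0$, the function $I=|K|\star g$ satisfies
\[
\|I\|_{L^\infty}\lesssim\|g\|_{L^1}^{1/2}\|g\|_{L^\infty}^{1/2},\qquad\|I\|_{L^\infty}\lesssim\|g\|_{\lbb},\qquad\|I\|_{L^4}\lesssim\|g\|_{L^{4/3}} .
\]
\end{lemma}

\begin{proof}
Splitting the integral at $|x-y|=R$ gives $I\lesssim R\|g\|_{L^\infty}+R^{-1}\|g\|_{L^1}$, and we optimize in $R$. The second bound follows from H\"older's inequality with $R=1$. The third is the Hardy-Littlewood-Sobolev inequality.
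\end{proof}

\begin{theorem}[\cite{GMO,Os,CL,GG}]\label{thm-NS}
For each $\nu>0$, the problem \eqref{NS}--\eqref{data} has a unique solution in $C((0,\infty);L^1\cap L^\infty)$ that is bounded in $L^1$ and attains its data weakly. It is smooth for $t>0$, and $u^\nu$ is bounded with all its derivatives on compact time intervals in $(0,\infty)$. The operator $\cD$ has a positive fundamental solution $\Gamma(x,t;y,s)$, $0\le s<t\le T$, with unit integral in $x$ and in $y$, and
\begin{equation}\label{gauss}
\Gamma\le\frac{C}{\nu(t-s)},\qquad\Gamma\le\frac{C_\nu}{t-s}\,e^{-\frac{|x-y|^2}{8\nu(t-s)}},
\end{equation}
where $C$ is an absolute constant. The solution is the sum of $\wE=\int\Gamma(\cdot,t;y,0)\w_0^E(y)\,dy$ and $\wB=\Gamma(\cdot,t;z_0,0)$.
\end{theorem}

The first bound in \eqref{gauss} is Nash's estimate, which holds for any divergence-free drift \cite{CL}. For the second, see also \cite[Section 2.1]{GG}. We use it only qualitatively, and $C_\nu$ enters none of the final constants. It implies that $\wE(t)\to\w_0^E$ in $L^1\cap L^\infty$ as $t\to0$. With interior parabolic estimates, it gives Gaussian decay of $\wB(t)$ and its derivatives for $t>0$, which justifies our integrations by parts. Finally, Duhamel's formula gives
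\begin{equation}\label{Lp}
\|g(t)\|_{L^p}\le\|g(s)\|_{L^p}+\int_s^t\|\cD g(\tau)\|_{L^p}\,d\tau,\qquad1\le p\le\infty .
\end{equation}
This estimate and the maximum principle are applied on $[s,t]$ with $s>0$, where the drift is bounded, and then $s$ is sent to $0$.

\end{document}
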